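\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Is}{\mathbb{I}_*}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Para}{\mathbf{Para}}
\newcommand{\BS}{\mathbf{BinStoch}}
\newcommand{\EPBS}{\mathbf{EPBS}}
\newcommand{\MA}{\mathbf{MAff}}
\newcommand{\Ker}{\mathbf{Ker}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\TC}{\mathsf{T}^{\mathbf{C}}}
\newcommand{\TCC}{\mathsf{T}_{\mathsf{CC}}}
\newcommand{\TI}{\mathsf{T}_{\mathsf{Int}}}
\newcommand{\Sv}{\Sigma^{\mathsf{v}}}
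\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\pt}{\mathsf{i}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cs}{\mathbin{;}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kr}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}

\title{Modular Completeness for Graded String Diagrams\\ with an Application to Causal Interventions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sarkis and Zanasi derive a graded presentation of $\Para(\G,\C)$ from presentations of $\G$ and $\C$, provided that the unit of $\G$ is strictly terminal. We prove this modularity principle for every grading prop and every symmetric monoidal action, and extend it to a strictly larger class of graded props.

We then settle the completeness problem that they leave open for their calculus of causal interventions. First, the extended principle gives a complete calculus with one auxiliary generator, all of whose axioms have grade at most one. Second, the original calculus is incomplete, and we determine exactly which equations it proves. Third, the auxiliary generator cannot be avoided: over the original signature, no set of valid axioms of bounded grade is complete.
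\end{abstract}

\section{Introduction}

String diagrams turn reasoning about processes into equational rewriting, and a completeness theorem guarantees that this rewriting misses nothing. Sarkis and Zanasi~\cite{SZ} carried the method over to graded symmetric monoidal categories. There, a morphism has inputs, outputs, and a grade taken from a prop $\G$, which describes the parameters that it uses. Their main theorem~\cite[Section~4]{SZ} is a modularity principle. When $\G$ acts on a prop $\C$, the graded prop $\Para(\G,\C)$ is presented by the axioms of $\C$, one new generator per colour of $\G$, and equations that slide the generators of $\G$ along the new ones. The theorem assumes that the unit $\eps$ of $\G$ is \emph{strictly terminal}: it is terminal, and there is no morphism $\eps\to a$ with $a\neq\eps$. Thus a parameter may be discarded, but it may never be set to a value.

Setting a parameter is precisely what a causal intervention does. The graded theory $\TI$ of~\cite[Section~8]{SZ} makes the diagram surgery of~\cite{JKZ} part of the syntax, and it is sound for a graded prop $\EPBS$ of families of stochastic matrices. The modularity principle does not apply to it, for two reasons: the unit is not strictly terminal, and $\EPBS$ is not a para construction over its base. Whether $\TI$ is complete is left open in~\cite[Section~8.4]{SZ}.

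\paragraph{Our Contributions}
We first overcome both obstacles. Theorem~\ref{thm:modular} presents every graded prop that has a \emph{parameter system}, meaning that its grading wires can be traded for input wires up to an idempotent. Every para construction has one, so the modularity principle holds with no assumption on $\G$ (Corollary~\ref{cor:para}). Para constructions are exactly the graded props for which the idempotents can be taken to be identities (Proposition~\ref{prop:range}). This part builds on the normal form of~\cite{SZ}, and its proofs are short.

Intervention diagrams take their values in the multi-affine part of $\EPBS$, which has a parameter system although it is not a para construction over its base. We obtain a sound and complete calculus $\T^+$ for interventions (Theorem~\ref{thm:plus}). It adds one generator and four axioms, one of them indexed by a probability, to the theory of stochastic circuits of~\cite{PTSZ}. The new generator lets a diagram read which intervention is being performed, as the intervention labels of Wang et al.~\cite{Wang} do in a programming language.

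Next, we answer the open question in the negative: $\TI$ is incomplete, already for diagrams with one intervention point (Corollary~\ref{cor:incomplete}). This follows from an exact description of its theorems. Two diagrams are provably equal in $\TI$ if and only if certain explicitly computed matrices, their \emph{reduced kernels}, coincide (Theorem~\ref{thm:exact}).

Finally, we show that the missing axioms cannot be supplied. For every $N\geq 1$ there is a valid equation of grade $N$ that does not follow from all the valid equations of smaller grade (Theorem~\ref{thm:nobound}). This excludes finite axiomatisations, and also schemes indexed by real numbers or by numbers of input and output wires. So axioms of grade one suffice with the auxiliary generator, and no bound on the grade suffices without it. The situation resembles that of parallel composition in process algebra~\cite{Moller}, and rules of unbounded size are also known to be necessary for quantum circuits~\cite{CDP}.

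\paragraph{Synopsis.}
Section~\ref{sec:background} recalls graded theories and the para construction. Section~\ref{sec:modular} proves the modularity principle, and Section~\ref{sec:plus} applies it to interventions. Section~\ref{sec:exact} characterises provability in $\TI$. Section~\ref{sec:nobound} rules out axiomatisations of bounded grade.

\section{Background}\label{sec:background}

\subsection{Graded Props and Graded Theories}
We follow~\cite[Section~3]{SZ}, writing diagrams as terms. Props are coloured, $\eps$ is the empty word, and $f\cs g$ means $f$ followed by $g$.

\begin{defi}[Graded prop]
Let $\G$ be a prop, whose objects we call \textbf{grades}. A \textbf{$\G$-graded prop} $\D$ has words as objects and a set $\D_a(u,v)$ of morphisms $u\to v$ for each grade $a$. It has identities and symmetries of grade $\eps$, operations $\cs$ and $\otimes$ that concatenate grades, and a \textbf{regrading} $t\star-:\D_b(u,v)\to\D_a(u,v)$ for each $t:a\to b$ in $\G$. The operations are associative and unital, identities and symmetries obey their usual laws, and
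\begin{gather}
\id\star f=f,\qquad s\star(t\star f)=(s\cs t)\star f,\tag{G1}\\
(s\star f)\cs(t\star g)=(s\otimes t)\star(f\cs g),\qquad (s\star f)\otimes(t\star g)=(s\otimes t)\star(f\otimes g),\tag{G2}\\
(f\otimes f')\cs(g\otimes g')=(\id\otimes\sigma\otimes\id)\star\big((f\cs g)\otimes(f'\cs g')\big),\tag{G3}\\
(f\otimes g)\cs\sigma=\sigma\star\big(\sigma\cs(g\otimes f)\big).\tag{G4}
\end{gather}
The morphisms of grade $\eps$ form a prop $\D_\eps$, the \textbf{base} of $\D$.
\end{defi}

The symmetry in (G3) exchanges the grades of $f'$ and $g$. When one of these is $\eps$, (G3) is the ordinary interchange law.

A \textbf{graded theory} $\T$ consists of generators, each with a type and a grade, and axioms. Terms are built from generators, identities and symmetries using $\cs$, $\otimes$ and $t\star-$. We write $\T\vdash f=g$ if the equation lies in the least congruence containing the axioms and the laws above. The quotient is the syntactic graded prop $\mathcal S_\T$. An interpretation of the generators in $\D$ that satisfies the axioms is a \textbf{model}. It induces a graded functor $\mathcal S_\T\to\D$, and $\T$ \textbf{presents} $\D$ if there is such a functor that is an isomorphism.

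Suppose that $\T$ contains an ordinary monoidal theory $\TC$ in grade $\eps$. We call the terms of $\TC$ \textbf{base terms}. In grade $\eps$ the laws above include those of symmetric monoidal categories, so every equation provable in $\TC$ is provable in $\T$. This direction needs no hypothesis on $\G$, and it is the only one that we use.

\subsection{The Para Construction}
A symmetric monoidal action $\bullet:\G\times\C\to\C$ on a prop $\C$~\cite{CG,SZ} yields a graded prop with $\Para(\G,\C)_a(u,v)=\C(a\bullet u,v)$, whose base is $\C$. Its identities are the isomorphisms $\eps\bullet u\cong u$, and $t\star f=(t\bullet\id)\cs f$. For $f$ of grade $a$ and $g$ of grade $b$, the composite and the product are
\begin{equation}\label{eq:para}
(ab)\bullet u\cong b\bullet(a\bullet u)\xrightarrow{\id\bullet f}b\bullet v\xrightarrow{g}w,
\qquad
(ab)\bullet(uu')\cong(a\bullet u)(b\bullet u')\xrightarrow{f\otimes g}vv'.
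\end{equation}
We do not assume that the structural isomorphisms of the action are identities.

A strict symmetric monoidal functor $J:\G\to\C$ gives the action $a\bullet u=u\otimes Ja$, and we write $\Para(J)$ for the resulting graded prop. The composite of $h$ and $h'$, their product, and the regrading of $h$ by $t$ are then the following morphisms of $\C$:
\begin{equation}\label{eq:paraJ}
(h\otimes\id_{Jb})\cs h',\qquad(\id_u\otimes\sigma_{u',Ja}\otimes\id_{Jb})\cs(h\otimes h'),\qquad(\id_u\otimes Jt)\cs h .
\end{equation}

\section{Modular Completeness for Arbitrary Grading Props}\label{sec:modular}

Fix any prop $\G$ and a set $\Sv$ of morphisms that generates it. We will not need its equations.

Suppose that in a graded prop $\D$ we have chosen, for each colour $c$ of $\G$, a word $k_c$ and a morphism $K_c\in\D_c(\eps,k_c)$. For a grade $a=c_1\cdots c_r$, put $k_a=k_{c_1}\cdots k_{c_r}$ and $K_a=K_{c_1}\otimes\dots\otimes K_{c_r}$. In particular, $K_\eps=\id_\eps$. Define
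\[
B_a:\D_\eps(uk_a,v)\to\D_a(u,v),\qquad B_a(h)=(\id_u\otimes K_a)\cs h .
\]
Pictorially, $B_a$ bends the last inputs of $h$ into grading wires.

\begin{defi}[Parameter system]
A \textbf{parameter system} on $\D$ is a choice of $k_c$ and $K_c$ as above, together with idempotents $e_c\in\D_\eps(k_c,k_c)$, such that for all $u$, $v$ and $a$, with $e_a=e_{c_1}\otimes\dots\otimes e_{c_r}$:
\begin{itemize}
\item[(P1)] $B_a$ is surjective;
\item[(P2)] $B_a(h)=B_a(h')$ if and only if $(\id_u\otimes e_a)\cs h=(\id_u\otimes e_a)\cs h'$.
\end{itemize}
It is \textbf{free} if every $e_c$ is an identity, in which case every $B_a$ is bijective.
\end{defi}

Say that $t:a\to b$ in $\G$ \textbf{slides to} $\hat t\in\D_\eps(k_a,k_b)$ if $t\star K_b=K_a\cs\hat t$. The next lemma isolates the computations behind the normal form of~\cite[Section~4]{SZ}, and shows that they use only the laws of graded props.

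\begin{lem}\label{lem:bend}
In any graded prop, and for any choice of the $K_c$:
\begin{enumerate}
\item $B_a(h)\cs B_b(h')=B_{ab}\big((h\otimes\id_{k_b})\cs h'\big)$;
\item $B_a(h)\otimes B_b(h')=B_{ab}\big((\id_u\otimes\sigma_{u',k_a}\otimes\id_{k_b})\cs(h\otimes h')\big)$, where $u$ and $u'$ are the domains of $B_a(h)$ and $B_b(h')$;
\item if $t:a\to b$ slides to $\hat t$, then $t\star B_b(h)=B_a\big((\id_u\otimes\hat t)\cs h\big)$;
\item $\id_a$ slides to $\id_{k_a}$ and $\sigma_{a,b}$ slides to $\sigma_{k_a,k_b}$. If $s,t$ slide to $\hat s,\hat t$, then $s\otimes t$ slides to $\hat s\otimes\hat t$, and $s\cs t$, when defined, slides to $\hat s\cs\hat t$.
\end{enumerate}
\end{lem}
\begin{proof}
Every use of (G3) below is an ordinary interchange.

(1) We have $h\cs(\id\otimes K_b)=h\otimes K_b=(\id\otimes K_b)\cs(h\otimes\id_{k_b})$ and $(\id_u\otimes K_a)\cs(\id_{uk_a}\otimes K_b)=\id_u\otimes K_{ab}$.

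(2) The left-hand side equals $(\id_u\otimes K_a\otimes\id_{u'}\otimes K_b)\cs(h\otimes h')$, and (G4) gives $K_a\otimes\id_{u'}=(\id_{u'}\otimes K_a)\cs\sigma_{u',k_a}$.

(3) By (G2), $t\star B_b(h)=(\id_u\otimes(t\star K_b))\cs h$.

(4) Identities slide by (G1). For symmetries, (G4) gives $K_{ab}\cs\sigma_{k_a,k_b}=\sigma_{a,b}\star K_{ba}$. Products follow from (G2) and (G3). For $s:a\to b$ and $t:b\to b'$,
\[(s\cs t)\star K_{b'}=s\star(K_b\cs\hat t)=(s\star K_b)\cs\hat t=K_a\cs\hat s\cs\hat t.\qedhere\]
\end{proof}

\begin{defi}[Modular theory]\label{def:modular}
Let $\D$ have a parameter system, and let $\TC$ present its base $\C$. By (P1), each $g:a\to b$ in $\Sv$ slides to a morphism of $\C$. Choose a base term $\hat g$ for it, and a base term for each $e_c$. The \textbf{modular theory} $\T$ extends $\TC$ with a generator $K_c:\eps\to k_c$ of grade $c$ for each colour $c$ of $\G$, and with the axioms
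\begin{equation}\label{eq:axioms}
g\star K_b=K_a\cs\hat g\quad(g:a\to b\text{ in }\Sv),\qquad\qquad K_c\cs e_c=K_c .
\end{equation}
\end{defi}

\begin{lem}\label{lem:normal}
For every term $f$ of $\T$ of grade $a$, there is a base term $h$ with $\T\vdash f=B_a(h)$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:bend} in $\mathcal S_\T$. By~\eqref{eq:axioms} and item~(4), every morphism of $\G$ slides to a base term. Now use induction on $f$. A base term $h$ equals $B_\eps(h)$, and $K_c=B_c(\id_{k_c})$. Items (1)--(3) treat composites, products and regradings.
\end{proof}

\begin{thm}[Modular completeness]\label{thm:modular}
Let $\G$ be any prop, and let $\D$ be a $\G$-graded prop with a parameter system and with base presented by $\TC$. Then the modular theory $\T$ presents $\D$.
\end{thm}
\begin{proof}
Interpret base terms through the presentation of $\C$, and each $K_c$ as itself. The sliding axioms hold by the choice of $\hat g$. The axiom $K_c\cs e_c=K_c$ is (P2) for $h=e_c$ and $h'=\id$. We thus have an identity-on-objects graded functor $\mathcal S_\T\to\D$. It is full by (P1), because every morphism of $\C$ is denoted by a base term.

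For faithfulness, let $f$ and $f'$ have the same interpretation. By Lemma~\ref{lem:normal}, $\T$ proves $f=B_a(h)$ and $f'=B_a(h')$ for some base terms $h,h'$. By soundness and (P2), the base terms $(\id\otimes e_a)\cs h$ and $(\id\otimes e_a)\cs h'$ are equal in $\C$. They are therefore provably equal in $\TC$, hence in $\T$. Since $\T$ proves $K_a\cs e_a=K_a$, it proves
\[f=B_a(h)=B_a\big((\id\otimes e_a)\cs h\big)=B_a\big((\id\otimes e_a)\cs h'\big)=B_a(h')=f'.\qedhere\]
\end{proof}

It remains to recognise the para constructions. The following is a monoidal form of the classical correspondence between actegories and graded categories with copowers, see~\cite{Wood,LW} and~\cite[Appendix~B]{Gav}.

\begin{prop}\label{prop:range}
A $\G$-graded prop with base $\C$ has a free parameter system if and only if it is isomorphic to $\Para(\G,\C)$ for some symmetric monoidal action.
\end{prop}
\begin{proof}
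Given an action, let $k_c=c\bullet\eps$ and let $K_c$ be the identity of $c\bullet\eps$. Consider the graded morphisms $f\in\C(a\bullet u,v)$ that are invertible in $\C$. They include the graded identities and the $K_c$, and by~\eqref{eq:para} they are closed under products. Hence $\id_u\otimes K_a$ is an isomorphism $\varphi:a\bullet u\to uk_a$ of $\C$. By~\eqref{eq:para} again, $B_a$ is precomposition with $\id_\eps\bullet\varphi$ and with a structural isomorphism, so it is bijective.

Conversely, given a free parameter system on $\D$, each $t:a\to b$ slides to a unique $Jt:k_a\to k_b$. By uniqueness and Lemma~\ref{lem:bend}(4), $J$ is a strict symmetric monoidal functor $\G\to\C$. Comparing Lemma~\ref{lem:bend}(1)--(3) with~\eqref{eq:paraJ}, the bijections $B_a$ form an isomorphism $\Para(J)\to\D$.
\end{proof}

\begin{cor}\label{cor:para}
For every prop $\G$ and every symmetric monoidal action of $\G$ on a prop $\C$ presented by $\TC$, the graded prop $\Para(\G,\C)$ is presented by $\TC$, the generators $K_c:\eps\to c\bullet\eps$, and one sliding axiom for each generator of $\G$.
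\end{cor}

\paragraph{Comparison with \cite{SZ}}
Here $\hat g$ denotes $g\bullet\id_\eps$, up to structural isomorphisms. The theory of Corollary~\ref{cor:para} is therefore that of~\cite[Section~4]{SZ}, without the axioms for sliding symmetries, which Lemma~\ref{lem:bend}(4) derives. In~\cite{SZ}, strict terminality serves to identify the base of $\mathcal S_\T$ with $\C$ at the start of the proof. For us this identification is a consequence of the theorem. New instances include the self-actions $\Para(\C,\C)$ of stochastic matrices and of affine maps, where the unit has morphisms to every object.

\section{Case Study: A Complete Calculus for Interventions}\label{sec:plus}

\subsection{Intervention Diagrams}
Let $\B=\{0,1\}$. The prop $\BS$ has the stochastic matrices $h(o\mid u)$, with $u\in\B^n$ and $o\in\B^m$, as morphisms $n\to m$. Its product is the Kronecker product. The theory $\TCC$ has generators for copying, discarding ($\del$), conjunction and negation, and a generator $\flip_p$ for each $p\in[0,1]$. The latter denotes the distribution $\phi_p$ with $\phi_p(1)=p$. We call the terms of $\TCC$ \textbf{circuits}.

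\begin{thm}[\cite{PTSZ}]\label{thm:cc}
$\TCC$ presents $\BS$. That is, every stochastic matrix is denoted by a circuit, and circuits with the same matrix are provably equal.
\end{thm}

We recall the setting of~\cite[Section~8]{SZ}. Let $\Is=[0,1]\sqcup\{*\}$, where $*$ stands for not intervening, and let $\ul a=\{1,\dots,a\}$. From now on, $\G$ is the prop whose morphisms $b\to a$ are the functions $t:\ul a\to\ul b\sqcup\Is$ that are injective on $t^{-1}(\ul b)$, composed by substitution. (It is $\mathbf{Int}_\B^{\mathrm{op}}$ in~\cite{SZ}.) It is generated by the unique morphism $d:1\to0$ and the \textbf{constants} $\iota:0\to1$ for $\iota\in\Is$. Note that $\G(0,a)=\Is^a$.

A morphism $n\to m$ of grade $a$ in $\EPBS$ is any function $F:\Is^a\to\BS(n,m)$. The operations are
\[(F\cs F')(\iota,\iota')=F(\iota)\cs F'(\iota'),\quad(F\otimes F')(\iota,\iota')=F(\iota)\otimes F'(\iota'),\quad(t\star F)(\iota)=F(\iota\cs t).\]

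\begin{defi}[$\TI$]
The theory $\TI$ extends $\TCC$ with an \textbf{intervention point} $\pt:1\to1$ of grade $1$ and the axioms
\[
\text{(I1)}\ \ {*}\star\pt=\id_1,\qquad\text{(I2)}\ \ p\star\pt=\del\cs\flip_p,\qquad\text{(I3)}\ \ \pt\cs\del=d\star\del .
\]
Its terms are \textbf{intervention diagrams}. Its model $\sem{-}$ in $\EPBS$ is given by $\sem{\pt}(\iota)(y\mid x)=M_\iota(x,y)$, where
\[M_*(x,y)=[x=y],\qquad M_p(x,y)=\phi_p(y),\]
and $[\,\cdot\,]$ is the indicator of a condition. An equation $f=g$ is \textbf{valid} if $\sem f=\sem g$.
\end{defi}

\subsection{Presenting the Multi-Affine Families}
The hom-set $\EPBS_1(0,1)$ has cardinality $2^{2^{\aleph_0}}$, so no theory with at most continuum many generators presents all of $\EPBS$. Only a small part of it is relevant to diagrams.

\begin{defi}[$\MA$]
A family $F$ is \textbf{multi-affine} if, in each coordinate and for all $p\in[0,1]$,
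\[F(\dots,p,\dots)=p\,F(\dots,1,\dots)+(1-p)\,F(\dots,0,\dots).\]
We write $\MA$ for the part of $\EPBS$ formed by these families.
\end{defi}

Composition and product of matrices are bilinear, and a morphism of $\G$ never duplicates a grading wire. Hence $\MA$ is a graded subprop, with base $\BS$. It contains $\sem\pt$. A multi-affine family is determined by its values on $\{*,0,1\}^a$.

\begin{defi}[$\T^+$]
Let $e:2\to2$ be a circuit computing $(c,v)\mapsto(c,c\wedge v)$. The theory $\T^+$ extends $\TCC$ with a generator $K:0\to2$ of grade $1$ and the axioms
\[
{*}\star K=\flip_0\otimes\flip_0,\qquad p\star K=\flip_1\otimes\flip_p,\qquad d\star\id_0=K\cs(\del\otimes\del),\qquad K\cs e=K .
\]
For an intervention diagram $f$, let $f^+$ be the term obtained by replacing each $\pt$ with $(\id_1\otimes K)\cs\mathsf{mux}$. Here the circuit $\mathsf{mux}$ sends $(x,c,v)$ to $v$ if $c=1$, and to $x$ otherwise.
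\end{defi}

The first output of $K$ says whether an intervention takes place, and the second gives the value imposed. This is a two-bit encoding of the $\mathsf{Maybe}$-typed labels of~\cite{Wang}, where they are studied through contextual equivalence and full abstraction.

\begin{thm}\label{thm:plus}
$\T^+$ presents $\MA$. In particular, an equation $f=g$ between intervention diagrams is valid if and only if $\T^+\vdash f^+=g^+$.
\end{thm}
\begin{proof}
Define $K\in\MA_1(0,2)$ by $K(*)=\phi_0\otimes\phi_0$ and $K(p)=\phi_1\otimes\phi_p$. It sends $*,0,1$ to the point masses at the \emph{codes} $00,10,11$. For $\iota\in\{*,0,1\}^a$, the matrix $B_a(h)(\iota)$ is thus obtained by fixing the last $2a$ inputs of $h$ to the code of $\iota$.

Given $F\in\MA_a(n,m)$, define $h$ to be $F(\iota)$ at the code of each $\iota\in\{*,0,1\}^a$, and choose its other columns arbitrarily. Then $B_a(h)$ and $F$ are multi-affine and agree on $\{*,0,1\}^a$, so they are equal. This is (P1). Likewise, $B_a(h)=B_a(h')$ if and only if $h$ and $h'$ agree on all codes. Since $e$ is an idempotent function whose image is the set of codes, this is (P2).

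The four axioms of $\T^+$ are the axioms~\eqref{eq:axioms} for this parameter system, so Theorem~\ref{thm:modular} applies. The last claim follows because $(\id_1\otimes K)\cs\mathsf{mux}$ denotes $\sem\pt$.
\end{proof}

\begin{rem}
The idempotent is needed. A free parameter system on $\MA$ would give an affine bijection from some $\BS(k,1)\cong[0,1]^{2^k}$ to $\MA_1(0,1)\cong[0,1]^3$, and $3$ is not a power of $2$. By Proposition~\ref{prop:range}, $\MA$ is not a para construction over $\BS$. So Theorem~\ref{thm:modular} is strictly more general than Corollary~\ref{cor:para}.
\end{rem}

\section{The Equations Provable in \texorpdfstring{$\TI$}{TInt}}\label{sec:exact}

\subsection{Kernels}
We use a finer semantics, which records both the value $x_j$ that enters the $j$th intervention point and the value $y_j$ that leaves it. In causal inference such data are known as split-node process maps~\cite{BLO} or as Observe\&Do data~\cite{AWS}. It is known that they carry more information than observing \emph{or} intervening at each point~\cite{AWS}.

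Let $\Mat$ be defined like $\BS$, but with all nonnegative matrices. Define $J:\G\to\Mat$ by $Ja=2a$, with one pair of bits $(x_j,y_j)$ for each grading wire. For $t:b\to a$, the entry $Jt(x,y\mid x',y')$ is the product of the following factors:
\begin{itemize}
\item $[x_j=x'_l]\,[y_j=y'_l]$ for each $j$ with $t(j)=l\in\ul b$;
\item $M_\iota(x_j,y_j)$ for each $j$ with $t(j)=\iota\in\Is$;
\item $[x'_l=0]$ for each $l\in\ul b$ outside the image of $t$.
\end{itemize}
Clearly $J$ preserves identities, products and symmetries. It preserves composition because a constant that is then discarded contributes $\sum_{x,y}M_\iota(x,y)[x=0]=1$.

\begin{defi}[Kernel]
Let $\Ker=\Para(J)$. Its morphisms, called \textbf{kernels}, are nonnegative functions $R(o\mid u;x,y)$ with $u\in\B^n$, $o\in\B^m$ and $x,y\in\B^a$. The kernel $\kr f$ of an intervention diagram is defined compositionally, by sending circuits to their matrices and setting
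\[\kr\pt(o\mid u;x,y)=[x=u]\,[o=y].\]
\end{defi}

For instance, composition reads $(R\cs R')(o\mid u;xx',yy')=\sum_wR(w\mid u;x,y)\,R'(o\mid w;x',y')$.

Axiom (I3) fails for kernels. Let $\T_0$ be the theory $\TI$ with (I3) replaced by its consequence
\[\text{(I0)}\ \ \flip_0\cs\pt\cs\del=d\star\id_0 .\]

\begin{lem}\label{lem:kernel}
The interpretation $\kr-$ is a model of $\T_0$. For every diagram $f$ of grade $a$ and every $\iota\in\Is^a$,
\begin{equation}\label{eq:plug}
\sem f(\iota)(o\mid u)=(\iota\star\kr f)(o\mid u)=\sum_{x,y}\kr f(o\mid u;x,y)\prod_jM_{\iota_j}(x_j,y_j).
\end{equation}
\end{lem}
\begin{proof}
For a constant $\iota$ we have $(\iota\star\kr\pt)(o\mid u)=M_\iota(u,o)$, which gives (I1) and (I2). Both sides of (I0) have kernel $[x=0]$. Equation~\eqref{eq:plug} holds for the generators. It is preserved by composition and product by (G2), and by regrading by (G1).
\end{proof}

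\subsection{Combs}
\begin{defi}[Comb]
For a permutation $\pi$ of $\ul a$, a \textbf{comb of order $\pi$} is a term
\[\pi\star\big(h_0\cs(\id\otimes\pt)\cs h_1\cs\cdots\cs(\id\otimes\pt)\cs h_a\big),\]
where the $h_r$ are circuits. Its $r$th point reads the grading wire $\pi(r)$.
\end{defi}

\begin{lem}\label{lem:comb}
Every intervention diagram is equal in $\T_0$ to a comb.
\end{lem}
\begin{proof}
We use induction on terms. Circuits and $\pt$ are combs, and composites of combs are combs by (G2). For products, use $f\otimes g=(f\otimes\id)\cs(\id\otimes g)$ and insert symmetries with (G4). Finally, any regrading can be performed in three stages: plugging in constants, adding unused wires, and permuting wires. The first stage turns some points into circuits, by (I1) and (I2). In the second, (I0) turns each unused wire into an additional point. The third changes the order.
\end{proof}

For a kernel $R$ and $U\subseteq\ul a$, let $R_U$ be the sum of $R$ over $o$ and over all $x_l$ with $l\notin U$. Let $R$ be the kernel of a comb of order $\pi$. Summing out the stochastic matrices $h_a,h_{a-1},\dots$ in turn shows that $R_\emptyset=1$ and that
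\begin{equation}\label{eq:causal}
R_{\{\pi(1),\dots,\pi(r)\}}\text{ does not depend on }y_{\pi(r)},\dots,y_{\pi(a)}.
\end{equation}

The next lemma says that combs of a fixed order are extensional. Results of this kind are known for stochastic combs~\cite{SS} and for quantum combs~\cite{HW}. We give a direct proof, and then remove the restriction on the order.

\begin{lem}\label{lem:sameorder}
Two combs with the same order and the same kernel are equal in $\T_0$.
\end{lem}
\begin{proof}
Regrading by a permutation is invertible, so assume $\pi=\id$. We use induction on $a$. The case $a=0$ is Theorem~\ref{thm:cc}. For $a>0$, write a comb as $f=h\cs(\id_w\otimes\pt)\cs f_1$, with $h:n\to w+1$ a circuit and $f_1$ a comb of grade $a-1$. Its kernel is
\[R(o\mid u;x_1x',y_1y')=\sum_{z\in\B^w}h(z,x_1\mid u)\,\kr{f_1}(o\mid z,y_1;x',y').\]
The marginal $P(x_1\mid u)=\sum_zh(z,x_1\mid u)$ equals $R_{\{1\}}$. Given $u$, put $\bar x_1=x_1$ if $P(x_1\mid u)>0$ and $\bar x_1=1-x_1$ otherwise, so that $P(\bar x_1\mid u)>0$.

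Let $s:n\to n+2$ be a circuit that, on input $u$, samples $x_1$ from $P(-\mid u)$ and outputs $(u,x_1,x_1)$. Let $c:n+1\to w$ be a circuit with matrix $c(z\mid u,x_1)=h(z,\bar x_1\mid u)/P(\bar x_1\mid u)$. Then $h=s\cs(c\otimes\id_1)$ as matrices, hence in $\TCC$. Moving $c$ past the first point by interchange, we get
\[f=s\cs(\id_{n+1}\otimes\pt)\cs f',\qquad\text{where }f'=(c\otimes\id_1)\cs f_1 .\]
The comb $f'$ has grade $a-1$ and kernel
\[\kr{f'}(o\mid u,x_1,y_1;x',y')=R(o\mid u;\bar x_1x',y_1y')/P(\bar x_1\mid u).\]
Both the matrix of $s$ and $\kr{f'}$ are determined by $R$. The induction hypothesis concludes the proof.
\end{proof}

For a kernel $R$ and a wire $j$, define $\rho_jR=[x_j=0]\sum_{x_j}R$. This operation forgets the value that enters point $j$. Call $j$ \textbf{dead} in $R$ if $R$ does not depend on $y_j$.

\begin{lem}\label{lem:exchange}
Let $f$ be a comb of order $\pi$ with kernel $R$.
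\begin{enumerate}
\item If $r<a$ and $R_{\{\pi(1),\dots,\pi(r+1)\}}$ does not depend on $y_{\pi(r)}$, then $f$ is equal in $\T_0$ to a comb whose order is $\pi$ with $\pi(r)$ and $\pi(r+1)$ exchanged.
\item If $\pi(a)$ is dead in $R$, then $f$ is equal in $\TI$ to a diagram with kernel $\rho_{\pi(a)}R$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume $\pi=\id$, and write $P_r=R_{\{1,\dots,r\}}$. By~\eqref{eq:causal}, we may define stochastic matrices
\[q_r(x_r\mid u,x_{<r},y_{<r})=P_r/P_{r-1}\quad(1\le r\le a),\qquad q_{a+1}(o\mid u,x,y)=R/P_a,\]
taking the uniform distribution when a denominator vanishes. Let $H$ be the following comb. Its $r$th stage receives $(u,x_{<r},y_{<r})$ and samples $x_r$ from $q_r$. It keeps all these values, and sends a further copy of $x_r$ through point $r$ to obtain $y_r$. Its last stage samples $o$ from $q_{a+1}$ and discards everything else.

The kernel of $H$ is $q_1\cdots q_{a+1}$. This product telescopes to $R$ where all the $P_r$ are positive. Elsewhere, the first $r$ with $P_r=0$ has $q_r=0$, and $R=0$ as well. Thus $\T_0\vdash f=H$ by Lemma~\ref{lem:sameorder}.

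(1) Neither $P_{r+1}$ nor $P_r$ depends on $y_r$, so $q_{r+1}$ does not. The circuit that samples $x_{r+1}$ can therefore be chosen not to touch the wire $y_r$, and by interchange it moves before point $r$. Points $r$ and $r+1$ are then side by side. By (G3),
\[(\pt\otimes\id)\cs(\id\otimes\pt)=\pt\otimes\pt=\sigma\star\big((\id\otimes\pt)\cs(\pt\otimes\id)\big),\]
so they can be put in the opposite order.

(2) Now $q_{a+1}$ does not depend on $y_a$, so the last circuit can be chosen to begin by discarding $y_a$. Use (I3) to replace the subterm $\pt\cs\del$ with $d\star\del$. This replaces the factor $[x_a=u']$ of the kernel, where $u'$ is the input of the subterm, with $[x_a=0]$. The new kernel is $\rho_aR$.
\end{proof}

\begin{prop}\label{prop:T0}
$\T_0\vdash f=g$ if and only if $\kr f=\kr g$.
\end{prop}
\begin{proof}
Soundness is Lemma~\ref{lem:kernel}. Conversely, by Lemma~\ref{lem:comb}, let $f$ and $g$ be combs of orders $\pi$ and $\tau$ with the same kernel $R$. We rewrite $f$ until its order is $\tau$, working from the last position to the first.

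Suppose that $\pi$ and $\tau$ agree in all positions after $s$. Their first $s$ entries then form the same set $U$. Let $j=\tau(s)=\pi(r)$, where $r\le s$. By~\eqref{eq:causal} for $g$, the marginal $R_U$ does not depend on $y_j$. If $r<s$, then $\{\pi(1),\dots,\pi(r+1)\}\subseteq U$. The corresponding marginal is a partial sum of $R_U$, so it does not depend on $y_j$ either. By Lemma~\ref{lem:exchange}(1), we can move $j$ one position later. Repeating this brings $j$ to position $s$.

Once the orders agree, Lemma~\ref{lem:sameorder} applies.
\end{proof}

\subsection{Reduced Kernels}
Write $R\rightsquigarrow\rho_jR$ when $j$ is dead in $R$. The $\rho_j$ are commuting idempotents, and a wire that is dead in $R$ is dead in every $\rho_lR$. Hence $\rightsquigarrow$ is confluent, and a sequence of steps changes the kernel at most once for each wire. So every kernel has a unique normal form $\red(R)$, which is fixed by $\rho_j$ for each of its dead wires $j$. Two kernels are related by the equivalence that $\rightsquigarrow$ generates if and only if they have the same normal form.

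\begin{thm}\label{thm:exact}
For intervention diagrams of the same type and grade, $\TI\vdash f=g$ if and only if $\red\kr f=\red\kr g$.
\end{thm}
\begin{proof}
We first check that the equivalence generated by $\rightsquigarrow$ is a congruence on $\Ker$. Let $j$ be dead in $R$. It remains dead after composing or tensoring with another kernel, and $\rho_j$ commutes with these operations. Consider a regrading $t$. If $t(j)$ is a wire $l$, then $l$ is dead in $t\star R$ and $t\star\rho_jR=\rho_l(t\star R)$. If $t(j)$ is a constant $\iota$, then $t\star\rho_jR=t\star R$, because $R$ does not depend on $y_j$ and $\sum_{y_j}M_\iota(x_j,y_j)=1$.

Moreover, $\kr{\pt\cs\del}=[x=u]\rightsquigarrow[x=0]=\kr{d\star\del}$. So $\kr-$ is a model of $\TI$ in the quotient, which proves the forward implication.

For the converse, suppose that $j$ is dead in $\kr f$, and write $f$ as a comb. No marginal of $\kr f$ depends on $y_j$, so Lemma~\ref{lem:exchange}(1) moves $j$ to the last position. Lemma~\ref{lem:exchange}(2) then gives a provably equal diagram with kernel $\rho_j\kr f$. Iterating, $\TI$ proves $f=f'$ and $g=g'$ with $\kr{f'}=\red\kr f$ and $\kr{g'}=\red\kr g$. If these coincide, then $f'=g'$ by Proposition~\ref{prop:T0}.
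\end{proof}

\begin{cor}\label{cor:incomplete}
$\TI$ is incomplete for $\EPBS$, already for diagrams $0\to1$ of grade $1$.
\end{cor}
\begin{proof}
Sample independent fair bits $x$ and $c$, and send a copy of $x$ through $\pt$ to obtain $y$. Let $f$ output $x$ if $c=1$, and $y$ otherwise. Let $g$ output $1-x$ if $c=1$, and $y$ otherwise. Omitting the empty input,
\[\kr f(1\mid x,y)=\tfrac14(x+y),\qquad\kr g(1\mid x,y)=\tfrac14(1-x+y).\]
By~\eqref{eq:plug}, both diagrams output $1$ with probability $\frac12$ at $*$, and with probability $\frac14(1+2p)$ at $p$. So $f=g$ is valid. The two kernels differ and have no dead wire, so $\TI\nvdash f=g$.
\end{proof}

\section{No Axiomatisation of Bounded Grade}\label{sec:nobound}

We now show that the incompleteness of $\TI$ cannot be repaired by axioms of bounded grade. We regard a kernel as a nonnegative table and a derivation as a sequence of moves that preserve some of its marginals, as in the theory of Markov bases~\cite{DS}. An axiom of small grade gives a move involving few wires, and we find a table whose support no such move can enlarge.

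\subsection{Local Equivalence of Kernels}
For a kernel $R$ of grade $a$, a set $S\subseteq\ul a$ and $\iota\in\Is^S$, let $R[\iota]$ be the regrading of $R$ that plugs $\iota_j$ into each wire $j\in S$ and keeps the other wires. Write $R\approx_SR'$ if $R[\iota]=R'[\iota]$ for all $\iota\in\Is^S$.

Every regrading $t$ with $t(S)\subseteq\Is$ can be performed by first plugging in the constants on $S$. So $R\approx_SR'$ implies $t\star R=t\star R'$ for all such $t$. In particular, it implies $R\approx_{S'}R'$ for all $S'\supseteq S$. For $N\geq1$, let $\sim_N$ be the equivalence generated by the relations $\approx_S$ with $|S|<N$.

\begin{lem}\label{lem:local}
If $f=g$ is derivable from valid equations of grade less than $N$, then $\kr f\sim_N\kr g$.
\end{lem}
\begin{proof}
We claim that $\sim_N$ is a congruence on $\Ker$. Let $R\approx_SR'$. By (G2), composing or tensoring both sides with the same kernel preserves $\approx_S$, up to renumbering the wires in $S$. For $t:b\to a$, let $S'=t(S)\cap\ul b$, so that $|S'|\le|S|$. Regrading by $t$ and then plugging constants into $S'$ is a regrading that sends all of $S$ to constants. Hence $t\star R\approx_{S'}t\star R'$, which proves the claim.

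By~\eqref{eq:plug}, a valid equation of grade $a<N$ relates two diagrams whose kernels are related by $\approx_{\ul a}$. So $\kr-$, valued in the graded prop $\Ker/{\sim_N}$, is a model of all these equations.
\end{proof}

\subsection{A Family of Parity Equations}
For $x,y\in\B^N$, write $z_j=x_j\oplus y_j$, where $\oplus$ is addition modulo $2$. Thus $z_j$ records whether point $j$ changed its input. For $\beta\in\B$, put
\[A_\beta=\{(x,y):z_1=\dots=z_N\ \text{ and }\ z_1\oplus y_1\oplus\dots\oplus y_N=\beta\}.\]
Let $f_{N,\beta}:0\to1$ be the following diagram of grade $N$. It samples $x\in\B^N$ uniformly and sends a copy of $x$ through $\pt\otimes\dots\otimes\pt$ to obtain $y$. It outputs $1$ exactly when $(x,y)\in A_\beta$. Thus
\[\kr{f_{N,\beta}}(1\mid x,y)=2^{-N}\,[(x,y)\in A_\beta].\]

\begin{lem}\label{lem:valid}
The equation $f_{N,0}=f_{N,1}$ is valid.
\end{lem}
\begin{proof}
By multi-affinity, it suffices to consider $\iota\in\{*,0,1\}^N$. Let $V=\{j:\iota_j=*\}$. By~\eqref{eq:plug}, the probability of the output $1$ is $2^{-N}$ times the number of points of $A_\beta$ with $z_j=0$ for $j\in V$ and $y_j=\iota_j$ for $j\notin V$.

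If $V=\emptyset$, then $y$ is fixed, and the parity condition determines the common value of the $z_j$. There is one such point. If $V\neq\emptyset$, then all the $z_j$ vanish, and the bits $y_j$ with $j\in V$ are subject to one parity condition. There are $2^{|V|-1}$ such points. Neither count depends on $\beta$.
\end{proof}

Call a kernel $R:0\to1$ of grade $N$ \textbf{even} if $R(1\mid x,y)=0$ for all $(x,y)\notin A_0$.

\begin{lem}\label{lem:even}
If $R$ is even and $R\sim_NR'$, then $R'$ is even.
\end{lem}
\begin{proof}
It suffices to treat one step $R\approx_SR'$ with $|S|<N$. Choose $l\notin S$. Enlarging $S$, we may assume that $S=\ul N\setminus\{l\}$.

The linear span of $M_0=[y=0]$, $M_1=[y=1]$ and $M_*=[x\oplus y=0]$ contains the constant $1$, hence also $[x\oplus y=1]$. Call a set $Z$ of pairs $(x,y)$ a \emph{cylinder} if it is defined by fixing both $x_l$ and $y_l$, and by fixing at most one of $y_j$ and $z_j$ for each $j\neq l$. By multilinearity, $R\approx_SR'$ implies
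\begin{equation}\label{eq:cyl}
\sum_{(x,y)\in Z}R(1\mid x,y)=\sum_{(x,y)\in Z}R'(1\mid x,y)\qquad\text{for every cylinder }Z.
\end{equation}

Let $(x,y)\notin A_0$. We find a cylinder through this point that is disjoint from $A_0$. If $z_j\neq z_l$ for some $j$, fix $x_l$, $y_l$ and $z_j$ to their values at the point. Otherwise all the $z_j$ are equal, so $z_l\oplus y_1\oplus\dots\oplus y_N=1$. In that case fix $x_l$ and all of $y$.

For this cylinder, the left-hand side of~\eqref{eq:cyl} is zero. The entries of $R'$ are nonnegative, so $R'(1\mid x,y)=0$.
\end{proof}

\begin{thm}\label{thm:nobound}
For every $N\geq1$, the valid equation $f_{N,0}=f_{N,1}$ of grade $N$ is not derivable from the set of all valid equations of grade less than $N$. Consequently, every graded theory over the signature of $\TI$ that is sound and complete for $\EPBS$ has axioms of arbitrarily large grade.
\end{thm}
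\begin{proof}
The equation is valid by Lemma~\ref{lem:valid}. The kernel of $f_{N,0}$ is even. The kernel of $f_{N,1}$ is not, because $A_1$ is nonempty and disjoint from $A_0$. By Lemma~\ref{lem:even}, the two kernels are not related by $\sim_N$. Lemma~\ref{lem:local} concludes the proof.
\end{proof}

\begin{rem}
The proof uses only that each generator has a nonnegative kernel, from which its semantics is obtained by~\eqref{eq:plug}. The theorem therefore remains true if we add any generators with this property. One example is the conditioning generator of~\cite{PTSZ}, interpreted as a substochastic matrix.

The generator $K$ of $\T^+$ does not have this property. Since $M_*\le M_0+M_1$, a family $F$ of grade $1$ that comes from a nonnegative kernel satisfies $F(*)\le F(0)+F(1)$ entrywise. This fails for $K$ at the output $00$.
\end{rem}

\section{Conclusion}
The modularity principle for graded string diagrams holds for every grading prop and every symmetric monoidal action. It extends to graded props whose parameters are inputs only up to an idempotent. For causal interventions, this yields a complete calculus with axioms of grade at most one. The original calculus $\TI$ axiomatises reduced kernels, which are strictly finer than interventional behaviour, and it has no sound and complete extension of bounded grade over the same signature.

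Theorem~\ref{thm:nobound} also marks a limit of modularity. The graded subprop of $\MA$ generated over $\BS$ by the single morphism $\sem\pt$ has no presentation of bounded grade on these generators, although $\MA$ itself has one of grade one. We have not found a natural infinite family of axioms that is complete over the original signature. By Proposition~\ref{prop:T0}, finding one is a question about nonnegative tables with prescribed marginals and causality constraints.

\end{document}
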